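\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{question}{Question}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}
\def\p{\partial}
\def\one{{\mathbf 1}}
\def\scripta{{\mathcal A}}
\def\scriptn{{\mathcal N}}

\begin{document}

\title[Decay exponents for multilinear oscillatory integrals]
{On decay exponents for multilinear oscillatory integrals,\\ polynomial and smooth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nondegenerate oscillatory integral in $\R^n$, tested against $n$ bounded
functions each of which omits one coordinate, was known to have a decay exponent
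between $2^{1-n}$ and $1/n$. For $n\ge 8$ it is shown that no smooth phase attains
$1/n$. The exponent is $O(n^{-2}\log n)$ for every smooth phase, and at most
$n(n+1)e^{-n^2/(4d)}$ for every polynomial of degree $d$. For polynomials of degree
$n+o(n)$ it equals $2^{-n+o(n)}$. The best exponent attainable by a $C^s$ phase is
found within a factor $2+o(1)$ for $n\le s\le n^2/(20\log n)$.
Corresponding lower bounds for sublevel sets are obtained.
\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge2$, and let $\pi_j:\R^n\to\R^{n-1}$ delete the $j$-th coordinate.
The subject of this paper is the size of the forms
\begin{equation}\label{form}
\Lambda_\lambda(f_1,\cdots,f_n)=\int_{\R^n}e^{i\lambda P(x)}
\prod_{j=1}^n f_j(\pi_j(x))\,\eta(x)\,dx
\end{equation}
for large $\lambda\in\R$. The phase $P$ is real-valued and continuous, and the cutoff
$\eta\in C_0^\infty(\R^n)$ is arbitrary but not identically zero.

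\begin{definition}
Let $\scriptn(\lambda)$ be the supremum of $|\Lambda_\lambda(f_1,\cdots,f_n)|$ over all
measurable $f_j$ with $|f_j|\le1$. The \emph{decay exponent} $\delta(P)$ is the
supremum of those $\delta$ for which $\scriptn(\lambda)=O(|\lambda|^{-\delta})$ as
$|\lambda|\to\infty$.
\end{definition}

Christ, Li, Tao and Thiele \cite{cltt} proved that a polynomial has $\delta(P)>0$ unless it
is a sum of functions $p_j\circ\pi_j$. They treated all families of hyperplanes, of which
\eqref{form} is the basic example, and they raised the problem of finding the optimal
exponent. Their proof applies the Cauchy--Schwarz inequality repeatedly, and each application
halves the exponent. Carried out without further loss, it gives
\begin{equation}\label{known}
\delta(P)\ge 2^{1-n}
\end{equation}
whenever $P$ is smooth and $\p_1\cdots\p_nP$ has no zeros in some closed cube containing the
support of $\eta$. For $n=2$ this is due to H\"ormander \cite{hormander}, and for
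$n\ge3$ see Gilula, O'Neill and Xiao \cite[\S\S3--4]{gox}.

In the other direction there is an example of Knapp type. The monomial $x_1\cdots x_n$ differs from
$(x_1+\cdots+x_n)^n/n!$ by terms which can be absorbed into the $f_j$, and the latter
phase does not oscillate on a slab of width $|\lambda|^{-1/n}$. This leads to
$\delta(P)\le 1/n$. The gap between the two bounds is pointed out in \cite{gox}, where no
example better than $1/n$ was known.

\begin{question}
Is $\delta(P)=1/n$ for $P=x_1\cdots x_n$, or at least for some smooth phase?
Is the exponential loss in \eqref{known} only an artifact of its proof?
\end{question}

In neighboring problems, examples of Knapp type do give the correct exponents. This is so
for the forms with one-variable functions studied by Phong, Stein and Sturm \cite{pss}.
It is so for \eqref{form} when the phase is sufficiently flat, or when the $f_j$ are measured in
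suitable $L^p$ norms with $p<\infty$ \cite{gox}, and there are results of the same kind in the plane
\cite{gx,noz}. Recently Chen, Silier and Zhang \cite{csz} confirmed the Knapp exponent in
several cases of the planar sublevel set problem of Carbery, Christ and Wright \cite{ccw}.

We show that both questions have negative answers in high dimensions. Once $n\ge 8$ the
exponent $1/n$ is attained by \emph{no} smooth phase, and for large $n$ every smooth phase
misses it by a factor of order at least $n/\log n$. For polynomials of low degree,
\eqref{known} has the correct exponential order.

The obstructions are arithmetic. We construct sets of large measure, defined by equations
between residues of integer approximations to the powers $x_j^r$, on which all polynomials of
a given degree are simultaneously close to sums $\sum_j g_j\circ\pi_j$.
One equation is made to serve as many as $\binom nk$ different primes.

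There are precedents in communication theory. The discrete form of \eqref{known} is the
bound of Babai, Nisan and Szegedy \cite{bns}. Grolmusz \cite{grolmusz} showed that an
exponential loss is necessary there, for the generalized inner product modulo $2$. His argument
exploits the fact that the variables take only two values. The device of
announcing a single sum of terms indexed by subsets, from which many parties extract
different information, appears in the coded caching scheme of Maddah-Ali and Niesen \cite{mn}.
The proof in \S\ref{section:random} adapts the usual counting argument for the
discrepancy of a random function.

\section{Results}\label{section:results}

\subsection{Further definitions}
Cubes are half-open, with sides parallel to the axes. A function on a cube $Q$ is called
\emph{degenerate} if it equals $\sum_j g_j\circ\pi_j$ with each $g_j$ real-valued, bounded
and measurable. A set $E\subset Q$ is \emph{cylindrical} if, on $Q$, its indicator function is a
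finite convex combination of products $\prod_j f_j\circ\pi_j$ with $f_j$ measurable and $|f_j|\le1$.

\begin{definition}\label{defn:gamma}
$P$ is \emph{$\gamma$-degenerate} if for every cube $Q$ there is $C<\infty$ with the following property.
For each $\eps\in(0,1]$ there is a partition of $Q$ into at most $C\eps^{-\gamma}$ cylindrical
sets, on each of which $P$ differs by at most $\eps$ from some degenerate function.
\end{definition}

A $\gamma$-degenerate phase satisfies $\scriptn(\lambda)\ge c|\lambda|^{-\gamma}$ for all
$|\lambda|\ge1$, whatever the cutoff, and so $\delta(P)\le\gamma$; see
Lemma~\ref{lemma:transfer}. All of our upper bounds for $\delta(P)$ are obtained in this way.
The test functions are bounded and compactly supported, so the same
limitations apply when $L^\infty$ is replaced by any $L^p$.

For $0<\theta\le1$ and $\mu\ge1$ put
\[
\Gamma_n(\theta)=n\Big/\max_{1\le k\le n-1}\binom nk\theta^k,
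\qquad
\theta(\mu)=\frac1\mu\Big(1-\frac1\mu\Big)^{\mu-1},
\]
with $0^0=1$. For integers $d\ge n$ let $\gamma_{n,d}=\Gamma_n(\theta(d/n))$. In particular
\[
\gamma_n:=\gamma_{n,n}=n\Big/\binom{n}{\lfloor n/2\rfloor}\ \sim\ \sqrt{\pi/2}\;n^{3/2}\,2^{-n}.
\]

\subsection{Polynomial phases}

\begin{theorem}\label{thm:poly}
Let $d\ge n$. Every real polynomial of degree at most $d$ is $\gamma_{n,d}$-degenerate.
If $d\le n^2/e$, then
\begin{equation}\label{gammabound}
\gamma_{n,d}\le n(n+1)\big(1+\theta(d/n)\big)^{-n}\le n(n+1)\,e^{-n^2/(4d)}.
\end{equation}
\end{theorem}

The partitions constructed in the proof depend on $n,d,Q$ and the required accuracy, but not on the
polynomial. Since $\theta(\mu)\to1$ as $\mu\to1$, comparison with \eqref{known} gives
the following.

\begin{corollary}\label{cor:sharp}
For every cutoff,
\[
2^{1-n}\ \le\ \delta(x_1\cdots x_n)\ \le\ n\Big/\binom n{\lfloor n/2\rfloor}.
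\]
More generally, $\delta(P)=2^{-n+o(n)}$ as $n\to\infty$ for polynomials of degree $n+o(n)$
which satisfy the hypothesis of \eqref{known}.
\end{corollary}

\subsection{Smooth phases}
Our main result imposes no condition on the phase other than smoothness.

\begin{theorem}\label{thm:smooth}
Let $s>n$ be an integer. Every $P\in C^s(\R^n)$ is $\gamma$-degenerate with
\begin{equation}\label{smoothgamma}
\gamma=\frac{1+(s-n)\gamma_{n,s-1}}{s}.
\end{equation}
Every $P\in C^n(\R^n)$ is $1/n$-degenerate. Consequently:
\begin{enumerate}
\item[(i)] if $n\ge8$, then $\delta(P)<1/n$ for every $P\in C^{n+1}(\R^n)$;
\item[(ii)] if $n\ge2$, then $\delta(P)\le 25\,n^{-2}\log n$ for every $P\in C^\infty(\R^n)$.
\end{enumerate}
\end{theorem}

Thus smoothness of the phase is itself an obstruction to decay. For phases of finite
smoothness the strength of this obstruction can be found almost exactly.

\begin{theorem}\label{thm:finite}
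For each integer $s\ge1$ there exists $P\in C^s(\R^n)$ such that $\delta(P)\ge1/(2s)$ for every
cutoff. If $n\le s\le n^2/(20\log n)$, then
\[
\frac1{2s}\ \le\ \sup_{P\in C^s}\delta(P)\ \le\ \Big(1+\frac1{10\log n}\Big)\frac1s .
\]
\end{theorem}

An exponentially small bound holds, with no restriction on degree, for a class of phases
which includes all smooth functions of $x_1+\cdots+x_n$ or of $|x|^2$.

\begin{theorem}\label{thm:sums}
Let $P(x)=\varphi\big(\sum_j q_j(x_j)\big)$, where $\varphi\in C^\infty(\R)$ and the $q_j$ are
continuous. Then $P$ is $2\gamma_n^{1/2}$-degenerate. Hence $\delta(P)=O(n^{3/4}2^{-n/2})$.
\end{theorem}

The phenomenon is not special to hyperplanes. The definitions of $\Lambda_\lambda$ and $\delta(P)$
make sense when the $\pi_j$ are the orthogonal projections onto any subspaces $V_j\subset\R^m$.
Power decay for nondegenerate polynomials was proved in \cite{cltt} when the $V_j^\perp$ are linearly
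independent and have a common dimension $\ell$. The Knapp exponent is then $\ell/n$.

\begin{theorem}\label{thm:codim}
Suppose that a finite family of subspaces of $\R^m$ has $n\ge2$ members of codimension $\ell$ whose
orthogonal complements are linearly independent. If $P$ is a polynomial of degree at most
$d=\mu n\ge n$, then
\[
\delta(P)\le\Gamma_n\big(\theta(\mu)/(\ell\mu^{\ell-1})\big).
\]
If $P\in C^\infty(\R^m)$, then $\delta(P)\le C_\ell\, n^{-1}(n^{-1}\log n)^{1/\ell}$,
where $C_\ell$ depends only on $\ell$.
\end{theorem}

\subsection{Bounds for sublevel sets}
The same exponents limit the sublevel set estimates considered in \cite{cltt} and \cite{gox}.

\begin{corollary}\label{cor:sublevel}
Let $P$ and $\gamma$ be as in any of Theorems \ref{thm:poly}, \ref{thm:smooth} and
\ref{thm:sums}, so that $P$ is $\gamma$-degenerate. For each cube $Q$ there is $c>0$ such that
for every $\eps\in(0,1]$ one can find measurable functions $g_j$ with
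\[
\big|\big\{x\in Q:\ |P(x)-\textstyle\sum_j g_j(\pi_j(x))|\le\eps\big\}\big|\ge c\,\eps^\gamma .
\]
\end{corollary}

The passage from partitions to integrals is made in \S\ref{section:cyl}.
The arithmetic construction occupies \S\ref{section:arith}. It is applied to polynomials
in \S\ref{section:poly} and to smooth phases in \S\ref{section:smooth}.
Phases with good decay are constructed in \S\ref{section:random}. The last section contains the
proofs of Theorems \ref{thm:sums} and \ref{thm:codim}, and a list of what is left open.

\section{Elementary properties of cylindrical sets}\label{section:cyl}

\begin{lemma}\label{lemma:cyl}
The intersection of two cylindrical sets is cylindrical. If $A=\sum_j g_j\circ\pi_j$ with each $g_j$
bounded, measurable and integer-valued, then every level set of $A$ is cylindrical.
\end{lemma}

\begin{proof}
The class of products $\prod_j f_j\circ\pi_j$ with $|f_j|\le1$ is closed under multiplication, and
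hence so is its convex hull. For the second assertion let $v\in\Z$, and choose an integer
$L>\sup|A-v|$. Then
\[
\one_{\{A=v\}}=L^{-1}\sum_{l=0}^{L-1}e^{-2\pi ilv/L}\prod_j e^{2\pi i l (g_j\circ\pi_j)/L}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:transfer}
If $P$ is $\gamma$-degenerate, then the conclusion of Corollary~\ref{cor:sublevel} holds, and
there is $c>0$ such that $\scriptn(\lambda)\ge c|\lambda|^{-\gamma}$ for all $|\lambda|\ge1$.
\end{lemma}

\begin{proof}
The largest member $E$ of the partition in Definition~\ref{defn:gamma} has measure at least
$c\eps^\gamma$, and $|P-g|\le\eps$ on $E$ for some degenerate $g$. This is the first assertion.

For the second, choose $x_0$ with $\eta(x_0)\ne0$ and a cube $Q$ on which
$|\eta/\eta(x_0)-1|\le1/4$. Take $E\subset Q$ and $g$ as above, with $\eps=1/(4|\lambda|)$. On $E$
we have $|e^{i\lambda(P-g)}\eta/\eta(x_0)-1|\le1/2$, and therefore
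\[
\Big|\int_E e^{i\lambda(P-g)}\eta\,dx\Big|\ge\tfrac12|\eta(x_0)|\,|E|\ge c'|\lambda|^{-\gamma}.
\]
Both $\one_Q$ and $e^{-i\lambda g}$ are products of the form $\prod_j f_j\circ\pi_j$ with
$|f_j|\le1$. Since $E$ is cylindrical, the integral on the left is a convex combination of
values $\Lambda_\lambda(f_1,\cdots,f_n)$ with $|f_j|\le1$. Its modulus is thus at most $\scriptn(\lambda)$.
\end{proof}

Two simplifications will be used without comment. It is enough to verify
Definition~\ref{defn:gamma} with error $O(\eps)$ in place of $\eps$. And since each of our classes of phases
is invariant under translations and dilations, it is enough to treat $Q=[0,1)^n$.

\section{The arithmetic construction}\label{section:arith}

The mechanism is already visible for the product $a_1a_2a_3a_4$ of four integers.
To each pair $S=\{i,j\}$ assign a prime $p_S$, and let $b_S$ be the residue of $a_ia_j$
modulo $p_S$, regarded as an integer. Impose the single equation $\sum_S b_S=v$. Then
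\[
a_1a_2a_3a_4\equiv(v-b_{13}-b_{14}-b_{23}-b_{24}-b_{34})\,a_3a_4\pmod{p_{12}},
\]
and every term on the right is independent either of $a_1$ or of $a_2$. The same holds for the other
five primes. The sum $\sum_S b_S$ takes roughly as many values as there are residues modulo
one prime, yet the product has become degenerate modulo all six.

To treat many products at once, we divide the available range of values among several equations,
according to a weight $w$.

\begin{proposition}\label{prop:main}
Let $R$ be a finite set, and let $w:R\to[0,1]$ satisfy $\sum_{r\in R}w(r)\le1$.
Let $\scripta\subset R^n$, $1\le k\le n-1$ and $\sigma>0$, and suppose that
\begin{equation}\label{sigma}
\sum_{\substack{S\subset\{1,\cdots,n\}\\ |S|=k}}\ \prod_{j\in S}w(\alpha_j)\ge\sigma
\qquad\text{for every }\alpha\in\scripta.
\end{equation}
Let $y_{j,r}:[0,1)\to[0,1]$ be measurable, for $1\le j\le n$ and $r\in R$.
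Then for each $\eps\in(0,1]$ there is a partition of $[0,1)^n$ into at most $C\eps^{-n/\sigma}$
cylindrical sets, on each of which every one of the products
\[
y_\alpha(x)=\prod_{j=1}^n y_{j,\alpha_j}(x_j),\qquad\alpha\in\scripta,
\]
differs by at most $\eps$ from a degenerate function. The constant $C$ depends only on $n$,
$|R|$ and $\sigma$.
\end{proposition}

\begin{proof}
Throughout, $S$ and $S'$ denote subsets of $\{1,\cdots,n\}$ of cardinality $k$.
Put $N=\lceil n/\eps\rceil$ and $M=N^{n/\sigma}$. Define integer-valued functions
\[
a_{j,r}(x_j)=\lfloor Ny_{j,r}(x_j)\rfloor,\qquad
\Pi_\alpha(x)=\prod_{j=1}^n a_{j,\alpha_j}(x_j).
\]
Then $0\le\Pi_\alpha\le N^n$ and $|y_\alpha-N^{-n}\Pi_\alpha|\le n/N\le\eps$. It suffices
to find a partition into $O(M)$ cylindrical sets, on each of which every $\Pi_\alpha$ coincides
with a degenerate function.

\smallskip
\emph{The primes.}
For $\beta\in R^k$ write $w(\beta)=\prod_{i=1}^k w(\beta_i)$, so that $\sum_\beta w(\beta)\le1$.
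Let $J=\binom nk|R|^k$ be the number of pairs $(S,\beta)$. By Bertrand's postulate, the interval
$(2t,2^{J+1}t]$ contains at least $J$ primes whenever $t\ge1$. We may therefore choose, one after
another, \emph{distinct} primes $p_{S,\beta}$ with
\begin{equation}\label{primes}
2M^{w(\beta)}<p_{S,\beta}\le2^{J+1}M^{w(\beta)}.
\end{equation}

\smallskip
\emph{The equations.}
For $S=\{j_1<\cdots<j_k\}$ and $\beta\in R^k$, let $b_{S,\beta}(x)$ be the integer in
$[0,p_{S,\beta})$ satisfying
\[
b_{S,\beta}\equiv\prod_{i=1}^k a_{j_i,\beta_i}(x_{j_i})\pmod{p_{S,\beta}}.
\]
It depends only on the coordinates indexed by $S$. Form the sums of integers
\[
A_\beta=\sum_S b_{S,\beta},\qquad\beta\in R^k.
\]
By \eqref{primes}, $A_\beta$ takes $O(M^{w(\beta)})$ values. Hence the vector $(A_\beta)_\beta$
takes $O(M^{\sum_\beta w(\beta)})=O(M)$ values $v=(v_\beta)_\beta$. Because $k\le n-1$, each
$b_{S,\beta}$ is independent of at least one coordinate. So by Lemma~\ref{lemma:cyl} the sets
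\[
E_v=\{x:\ A_\beta(x)=v_\beta\text{ for all }\beta\in R^k\}
\]
are cylindrical. It remains to divide each $E_v$ into a bounded number of suitable pieces.

\smallskip
\emph{Degeneracy modulo one prime.}
Fix $v$ and $\alpha\in\scripta$. Given $S=\{j_1<\cdots<j_k\}$, let
$\beta=\alpha_S:=(\alpha_{j_1},\cdots,\alpha_{j_k})$. On $E_v$,
\begin{equation}\label{key}
\Pi_\alpha\equiv b_{S,\beta}\prod_{j\notin S}a_{j,\alpha_j}
=\Big(v_\beta-\sum_{S'\ne S}b_{S',\beta}\Big)\prod_{j\notin S}a_{j,\alpha_j}
\pmod{p_{S,\beta}}.
\end{equation}
The term containing $v_\beta$ is independent of $x_i$ for each $i$ in the nonempty set $S$.
The term containing $b_{S',\beta}$ is independent of $x_i$ for each $i\in S\setminus S'$.
This set too is nonempty, since $S$ and $S'$ are distinct and have the same cardinality.
Collecting terms, we obtain integer-valued functions $H_{S,1},\cdots,H_{S,n}$ on $[0,1)^n$, with
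$H_{S,i}$ independent of $x_i$, such that
\[
\Pi_\alpha\equiv\sum_{i=1}^n H_{S,i}\pmod{p_{S,\alpha_S}}\qquad\text{on }E_v.
\]

\smallskip
\emph{Degeneracy modulo their product.}
Let $q=\prod_S p_{S,\alpha_S}$. By \eqref{primes} and \eqref{sigma},
\begin{equation}\label{bigq}
q>2M^{\sum_S w(\alpha_S)}\ge2M^\sigma=2N^n.
\end{equation}
By the Chinese remainder theorem there is a unique integer $G_i(x)\in[0,q)$ which is congruent to
$H_{S,i}(x)$ modulo $p_{S,\alpha_S}$ for every $S$. The function $G_i$ is measurable and
independent of $x_i$. On $E_v$,
\begin{equation}\label{carry}
\sum_{i=1}^n G_i=\Pi_\alpha+\kappa q
\end{equation}
for some integer-valued function $\kappa$.

\smallskip
\emph{Removal of $\kappa$.}
Let $t_i=\lfloor2nG_i/q\rfloor$. This function is independent of $x_i$ and takes at most $2n$
values. By \eqref{bigq} we have $0\le2n\Pi_\alpha/q<n$, so \eqref{carry} gives
\[
2n\kappa-n<\sum_{i=1}^n t_i<2n\kappa+n\qquad\text{on }E_v.
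\]
Thus $\kappa$ is determined by $t_1,\cdots,t_n$. Partition $E_v$ according to the values of these $n$
functions, doing so for every $\alpha\in\scripta$. This yields at most $(2n)^{n|\scripta|}$ pieces,
which are cylindrical by Lemma~\ref{lemma:cyl}. On each piece and for each $\alpha$ the function $\kappa$ is
constant, and $\Pi_\alpha=\sum_i G_i-\kappa q$ coincides with a degenerate function.
\end{proof}

The hypothesis \eqref{sigma} is most easily checked by means of a geometric mean.

\begin{corollary}\label{cor:theta}
In Proposition~\ref{prop:main}, replace \eqref{sigma} by the assumption that
$\prod_{j=1}^n w(\alpha_j)\ge\theta^n$ for all $\alpha\in\scripta$, where $0<\theta\le1$.
Then the conclusion holds with $O(\eps^{-\Gamma_n(\theta)})$ sets.
\end{corollary}

\begin{proof}
Each index $j$ belongs to a fraction $k/n$ of the sets $S$. By the inequality of arithmetic and geometric means,
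the left-hand side of \eqref{sigma} is at least
\[
\binom nk\Big(\prod_{j=1}^n w(\alpha_j)\Big)^{k/n}\ge\binom nk\theta^k.
\]
Take the best $k$.
\end{proof}

\section{The polynomial case}\label{section:poly}

\begin{lemma}\label{lemma:monomials}
Let $d\ge n$, and let $u_1,\cdots,u_n:[0,1)\to[0,1]$ be measurable. For each $\eps\in(0,1]$
there is a partition of $[0,1)^n$ into at most $C_{n,d}\,\eps^{-\gamma_{n,d}}$ cylindrical sets,
on each of which every monomial $u^\alpha=\prod_j u_j(x_j)^{\alpha_j}$ with $|\alpha|\le d$
differs by at most $\eps$ from a degenerate function.
\end{lemma}

\begin{proof}
If some $\alpha_j$ vanishes, then $u^\alpha$ is already degenerate. Let $\scripta$ be the set of the remaining
multi-indices with $|\alpha|\le d$. Put $R=\{1,\cdots,d\}$, $y_{j,r}=u_j^r$, $\mu=d/n$, and
\begin{equation}\label{weight}
w(r)=\mu^{-1}(1-\mu^{-1})^{r-1}.
\end{equation}
Then $\sum_r w(r)\le1$, and for $\alpha\in\scripta$,
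\[
\prod_{j=1}^n w(\alpha_j)=\mu^{-n}(1-\mu^{-1})^{|\alpha|-n}
\ge\mu^{-n}(1-\mu^{-1})^{d-n}=\theta(\mu)^n.
\]
Corollary~\ref{cor:theta} applies.
\end{proof}

\begin{lemma}\label{lemma:Gamma}
If $1/n\le\theta\le1$, then $\Gamma_n(\theta)\le n(n+1)(1+\theta)^{-n}$.
\end{lemma}

\begin{proof}
The $n+1$ numbers $T_k=\binom nk\theta^k$ have sum $(1+\theta)^n$. Since $T_0\le T_1$ and
$T_n\le T_{n-1}$, the largest of them occurs for some $k$ with $1\le k\le n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Linear combinations of degenerate functions are degenerate, so the first assertion follows from
Lemma~\ref{lemma:monomials} with $u_j(x_j)=x_j$.

Since $(1-\mu^{-1})^{\mu-1}\ge e^{-1}$, we have $\theta(d/n)\ge t:=n/(ed)$. If $d\le n^2/e$ then
$t\ge1/n$, and Lemma~\ref{lemma:Gamma} gives the first inequality in \eqref{gammabound}.
For the second, note that $t\le1/e$, whence
\[
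\log(1+t)\ge\frac t{1+t}\ge\frac n{(e+1)d}\ge\frac n{4d}.\qedhere
\]
\end{proof}

\section{The smooth case}\label{section:smooth}

A smooth phase is close to a polynomial on each small cube, but the coefficients of that polynomial
depend on all $n$ coordinates of the cube. One further equation allows the cube to be identified from any
$n-1$ of them. Lemma~\ref{lemma:monomials} can then be used in all of the small cubes at once.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $s\ge n$, $P\in C^s$ and $\eps\in(0,1]$. Put $L=\lceil\eps^{-1/s}\rceil$ and $h=1/L$.
For $x\in[0,1)^n$ write
\[
\nu_j=\lfloor Lx_j\rfloor,\qquad u_j=Lx_j-\nu_j\in[0,1).
\]
Both are functions of $x_j$ alone. By Taylor's theorem,
\begin{equation}\label{taylor}
P(x)=\sum_{|\alpha|\le s-1}c_\alpha(\nu)\,h^{|\alpha|}u^\alpha+O(h^s),
\qquad c_\alpha(\nu)=\frac{\p^\alpha P(h\nu)}{\alpha!},
\end{equation}
and the coefficients are bounded independently of $\nu$ and $h$.

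Partition the cube into the sets $F_t=\{x:\sum_j\nu_j=t\}$. There are at most $nL$ of them, and they are
cylindrical by Lemma~\ref{lemma:cyl}. On $F_t$ we have $\nu_i=t-\sum_{j\ne i}\nu_j$. Hence for each $i$,
any function of $\nu$ agrees on $F_t$ with a function independent of $x_i$. Applying this to the
$i$-th summand of a degenerate function, for each $i$ in turn, we obtain:
\begin{equation}\label{module}
\text{if $g$ is degenerate, then $c_\alpha(\nu)g$ agrees on $F_t$ with a degenerate function.}
\end{equation}
In particular every term of the sum in \eqref{taylor} for which some $\alpha_j$ vanishes agrees on
$F_t$ with a degenerate function. If $s=n$ there are no other terms, and $P$ is $1/n$-degenerate.

Suppose that $s>n$. The remaining terms have $|\alpha|\ge n$. Apply Lemma~\ref{lemma:monomials}
to the functions $u_j$, with $d=s-1$ and with accuracy $h^{s-n}$. Intersect the resulting
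sets with the $F_t$. This gives a partition into
\[
O\big(L^{1+(s-n)\gamma_{n,s-1}}\big)=O(\eps^{-\gamma})
\]
cylindrical sets, with $\gamma$ as in \eqref{smoothgamma}. On each of them, \eqref{module} shows that each remaining
term is within $O(h^{|\alpha|}h^{s-n})=O(h^s)=O(\eps)$ of a degenerate function.
So $P$ is $\gamma$-degenerate.

For (i) take $s=n+1$. Then $\gamma=(1+\gamma_n)/(n+1)$, which is less than $1/n$ exactly when
$\binom n{\lfloor n/2\rfloor}>n^2$. For $n=8$ this reads $70>64$. It persists for larger $n$, because
on passing from $n\ge8$ to $n+1$ the left-hand side is multiplied by at least $9/5$ and the
right-hand side by at most $81/64$.

Next suppose that $n\le d\le n^2/(20\log n)$. By \eqref{gammabound},
$\gamma_{n,d}\le n(n+1)n^{-5}$, and so $(d+1-n)\gamma_{n,d}\le d\gamma_{n,d}\le1/(10\log n)$. Thus
\begin{equation}\label{Csbound}
\delta(P)\le\Big(1+\frac1{10\log n}\Big)\frac1{d+1}\qquad\text{for all }P\in C^{d+1}.
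\end{equation}
For (ii) take $d=\lfloor n^2/(20\log n)\rfloor$, so that $1/(d+1)<20\,n^{-2}\log n$.
If $d\ge n$, use \eqref{Csbound} and the inequality $1+1/(10\log n)<5/4$.
If $d<n$, then $\delta(P)\le1/n\le1/(d+1)$.
\end{proof}

\section{Phases of finite smoothness}\label{section:random}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The upper bound is \eqref{Csbound} with $d=s-1$ when $s>n$, and is the bound
$\delta(P)\le1/n$ when $s=n$. We turn to the construction.

Fix $\psi\in C_0^\infty((-1,2)^n)$, real-valued and equal to $1$ on $[0,1]^n$. Let
$\omega_{r,\nu}$, for $r\ge2$ and $\nu\in\Z^n$, be independent random variables with a common
density $\rho\in C_0^\infty((-1,1))$. Define
\[
P(x)=\sum_{r\ge2}r^{-2}2^{-rs}\sum_{\nu\in\Z^n}\omega_{r,\nu}\,\psi(2^rx-\nu).
\]
The $r$-th term has $C^s$ norm $O(r^{-2})$, so $P$ is bounded and of class $C^s$.

For a unit lattice cube $Q$, let $\scriptn_Q(\lambda)$ be defined like $\scriptn(\lambda)$, with
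$\one_Q$ in place of $\eta$. Any $\eta\in C_0^\infty$ is an absolutely convergent superposition of
exponentials $e^{ix\cdot\xi}$, which can be absorbed into the $f_j$. Hence
$\scriptn(\lambda)\le C_\eta\sum_Q\scriptn_Q(\lambda)$, the sum extending over the finitely many
cubes that meet the support of $\eta$. It suffices to show, for fixed $Q$ and fixed rational
$\tau\in(0,1)$, that almost surely
\begin{equation}\label{goal}
\scriptn_Q(\lambda)=O\big(\lambda^{-(1-\tau)/(2s)}\big)\qquad\text{as }\lambda\to+\infty.
\end{equation}
Negative $\lambda$ are covered by conjugation. The law of $P$ is invariant under integer translations,
so we take $Q=[0,1)^n$.

Given a large $\lambda$, choose $r$ with $2^r\le\lambda^{(1-\tau)/s}<2^{r+1}$, and put $M=2^{r-2}$.
For $u\in[0,4)^n$ and $z\in\{0,\cdots,M-1\}^n$ let
\[
x_z=2^{-r}(4z+u),\qquad Z_z=e^{i\lambda P(x_z)},\qquad
Y(u)=\sup\Big|M^{-n}\sum_z Z_z\prod_j f_j(\pi_j(z))\Big|,
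\]
where the supremum is over all functions on $\{0,\cdots,M-1\}^{n-1}$ with $|f_j|\le1$.
An integral over $Q$ is the average in $u$ of the mean over the points $x_z$. Therefore
$\scriptn_Q(\lambda)$ is at most the average of $Y(u)$.

Fix $u$, and let $\nu(z)=4z+\lfloor u\rfloor$, the integer part being taken in each coordinate.
Then $\psi(2^rx_{z'}-\nu(z))$ equals $1$ if $z'=z$, and $0$ otherwise. Condition on all of the
random variables except the $\omega_{r,\nu(z)}$. The $Z_z$ are then independent. Since
$\lambda r^{-2}2^{-rs}\ge\lambda^{\tau/2}$ and $\widehat\rho$ decays rapidly,
\[
|\E Z_z|=|\widehat\rho(\lambda r^{-2}2^{-rs})|\le\lambda^{-1}\le M^{-1/2}
\]
for large $\lambda$. Hoeffding's inequality \cite{hoeffding} states that a sum of $K$ independent random
variables with values in $[-1,1]$ deviates from its mean by more than $aK$ with probability at most
$2e^{-a^2K/2}$. Apply it to real and imaginary parts. For any fixed $f_j$ with values $\pm1$,
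\[
\Pr\Big(\Big|M^{-n}\sum_z(Z_z-\E Z_z)\prod_j f_j(\pi_j(z))\Big|>a\Big)\le4e^{-a^2M^n/8}.
\]
There are $2^{nM^{n-1}}$ such choices of the $f_j$. By separating real and imaginary parts and using convexity,
one sees that $Y(u)$ is at most $2^n$ times the maximum over these choices.
Taking $a^2=8(n+1)/M$, we conclude that
\[
\Pr\big(Y(u)>C_nM^{-1/2}\big)\le4e^{-M}.
\]
This bound also holds unconditionally. By Fubini's theorem and Markov's inequality, outside an event of
probability $4Me^{-M}$ the proportion of $u$ with $Y(u)>C_nM^{-1/2}$ is at most $1/M$.
As $Y\le1$, we then have $\scriptn_Q(\lambda)\le(C_n+1)M^{-1/2}$.

Since $M$ is comparable to $\lambda^{(1-\tau)/s}$, the exceptional probabilities are summable along
$\lambda=\sqrt l$, $l\in\mathbb N$. By the Borel--Cantelli lemma \eqref{goal} holds almost surely along that
sequence. Its gaps are $O(\lambda^{-1})$, and $\scriptn_Q$ is a Lipschitz function of $\lambda$ because $P$ is
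bounded. So \eqref{goal} holds for all large $\lambda$.
\end{proof}

\section{Further results}\label{section:further}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
Let $d=\lfloor\gamma_n^{-1/2}\rfloor$ and $h=\eps^{1/(d+1)}$, and suppose that $|q_j|\le K$ on $[0,1)$.
The function $\sum_j\lfloor q_j(x_j)/h\rfloor$ takes $O(h^{-1})$ values $t$, and its level sets are
cylindrical. On such a set, $y=\exp\sum_j q_j(x_j)$ is within $O(h)$ of $e^{ht}$, and both lie in a
fixed compact subinterval of $(0,\infty)$. Expanding $\varphi(\log y)$ to order $d$ about $y=e^{ht}$
gives
\[
P=\sum_{r=0}^d c_r(t)\,y^r+O(\eps)
\]
on that set, with uniformly bounded coefficients. Now $y^r=e^{nrK}\prod_j e^{r(q_j(x_j)-K)}$, and each
factor of the product has values in $[0,1]$. For each $r=1,\cdots,d$, apply Corollary~\ref{cor:theta}
to this product, with $|R|=1$ and $w=\theta=1$. The common refinement of all the partitions has
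$O(\eps^{-1/(d+1)-d\gamma_n})$ members, and on each of them $P$ is within $O(\eps)$ of a degenerate
function. Finally $1/(d+1)+d\gamma_n\le2\gamma_n^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codim}]
The functions attached to the other members of the family may be taken equal to $1$, so we discard those members.
Choose linear coordinates $(x_1,\cdots,x_n,x')\in(\R^\ell)^n\times\R^{m-n\ell}$ in which
$V_j^\perp$ is the $j$-th factor $\R^\ell$. The functions $f\circ\pi_j$ are then exactly the functions
independent of $x_j$. Nothing in \S\ref{section:cyl} or \S\ref{section:arith} depends on $x_j$ being
a scalar. Moreover a degenerate function remains degenerate when multiplied by a bounded measurable function of $x'$.
So $x'$ is merely a parameter, on which the coefficients of polynomials and of Taylor expansions
in $(x_1,\cdots,x_n)$ may depend.

In Lemma~\ref{lemma:monomials}, let $R$ be the set of multi-indices $r$ in $\ell$ variables with
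$1\le|r|\le d$. The number of these with $|r|=a$ is $\binom{a+\ell-1}{\ell-1}\le\ell a^{\ell-1}$.
Hence, with $w$ as in \eqref{weight}, the weight
\[
\tilde w(r)=w(|r|)\big/\big(\ell|r|^{\ell-1}\big)
\]
has sum at most $1$. If $\sum_j|\alpha_j|\le d=\mu n$, then $\prod_j|\alpha_j|\le\mu^n$, and so
\[
\prod_j\tilde w(\alpha_j)\ge\tilde\theta^{\,n},\qquad
\tilde\theta:=\frac{\theta(\mu)}{\ell\mu^{\ell-1}}\ge\frac1{e\ell\mu^\ell}.
\]
Corollary~\ref{cor:theta} now gives the assertion about polynomials.

For smooth $P$ repeat the argument of \S\ref{section:smooth} with $s=d+1$. Now $\nu_j\in\Z^\ell$, so
there are at most $(nL)^\ell$ sets $F_t$, each defined by $\ell$ equations. We obtain $\delta(P)\le\ell/n$ and,
for every $d\ge n$,
\[
\delta(P)\le\big(\ell+d\,\Gamma_n(\tilde\theta)\big)/(d+1).
\]
Let $\mu_0=(n/(20\ell\log n))^{1/\ell}$. If $\mu_0<1$, the bound $\ell/n$ suffices. Otherwise take
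$d=\lfloor n\mu_0\rfloor\le n^2$. Then $\tilde\theta\ge t:=20\log n/(en)$ and $1/n\le t\le1/e$, so
$(1+\tilde\theta)^n\ge e^{nt/(1+t)}\ge n^5$. Lemma~\ref{lemma:Gamma} gives
$d\,\Gamma_n(\tilde\theta)\le2$. Therefore $\delta(P)\le(\ell+2)/(n\mu_0)$, as required.
\end{proof}

\begin{remark}
We have not found the exact value of $\delta(x_1\cdots x_n)$ for any $n\ge3$. The two bounds in
Corollary~\ref{cor:sharp} differ by a factor of order $n^{3/2}$, and for $3\le n\le7$ our examples do not
improve on $1/n$. The supremum of $\delta(P)$ over $C^\infty$ phases is only located between
$2^{1-n}$ and $25\,n^{-2}\log n$. The construction also relies on the existence of nonconstant functions which
factor through many of the $\pi_j$ at once. It therefore gives no information about $n$ lines in the plane,
where the Knapp exponent $1/n$ may still be correct.
\end{remark}

\end{document}
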